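\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Near freeness and Ziegler restrictions]{The lattice and one Ziegler restriction determine near freeness}
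\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field, we show that the near freeness of a line arrangement and its exponents are determined by the intersection lattice together with the Ziegler restriction onto any one line. This follows from an inequality for the minimal degree of a logarithmic derivation. The same statement is false for plus-one generated line arrangements, but holds in higher dimensions under a local hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $V$ be a vector space of dimension $\ell$ over a field $\kk$, with coordinate ring $S$, and let $\A$ be a non-empty central arrangement in $V$. Fix an equation $\alpha_H$ for each $H\in\A$. The logarithmic derivations of $\A$ form the graded module
$$
D(\A)=\{\theta\in\Der S \mid \theta(\alpha_H)\in S\alpha_H \text{ for all } H\in\A\}.
$$
For each $H\in\A$ one has $D(\A)=S\theta_E\oplus D_H(\A)$, where $\theta_E$ is the Euler derivation and $D_H(\A)$ consists of the derivations in $D(\A)$ that annihilate $\alpha_H$. The arrangement is {\it free} if $D(\A)$ is a free module. The Terao conjecture asserts that, over a fixed field, freeness depends only on the intersection lattice $L(\A)$.

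The {\it Ziegler restriction} $(\A^H,m^H)$ consists of the hyperplanes $H\cap K$ of $H$, each counted as many times as it is cut out by some $K\in\A\setminus\{H\}$, see \cite{Z}.

Suppose that $\ell=3$, so that $\A$ is an arrangement of lines in $\PP^2$. Then $(\A^H,m^H)$ has a pair of exponents $(e_1,e_2)$. We write
$$
\chi_0(\A,t)=\chi(\A,t)/(t-1)=t^2-(|\A|-1)t+b_2^0(\A)
$$
for the reduced characteristic polynomial.

\begin{theorem}[Yoshinaga, \cite{Y2}]
\label{thm:Y}
Let $\ell=3$ and let $H$ be any line of $\A$. Then $\A$ is free if and only if $b_2^0(\A)=e_1e_2$.
\end{theorem}

Thus freeness is determined by the lattice and by the positions of the intersection points on a single line, which may be chosen at will. We ask how far this principle extends beyond freeness. The next two classes are the {\it nearly free} arrangements of Dimca and Sticlaru \cite{DS} and the {\it plus-one generated} arrangements of Abe \cite{A}, recalled in Section \ref{sec:prelim}.

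Both classes have criteria modelled on Theorem \ref{thm:Y}. Abe and Dimca \cite{AD} characterize near freeness by the existence of a line whose splitting type satisfies $b_2^0(\A)-e_1e_2=1$. Abe, Ibadula and M\u acinic \cite{AIM} characterize plus-one generation by the existence of a line whose Ziegler restriction map has an image of a certain form.

Neither criterion decides the matter from the lattice and a prescribed Ziegler restriction. For instance, the data
$$
\chi_0(\A,t)=(t-a)^2+1,\qquad (e_1,e_2)=(a-1,a+1)
$$
are numerically compatible with a nearly free arrangement of exponents $(a,a+1)$. They are also compatible with a plus-one generated arrangement of exponents $(a-1,a+2)$ and level $a+3$.

Over $\C$, the lattice alone is known to suffice in some ranges. Near freeness is combinatorial when the smaller exponent is at most $(|\A|-1)/3$, by \cite{AIM}. It is also combinatorial for at most twenty lines, as a consequence of the work of Anghel and Stan \cite{AS}. In the other direction, Anghel, Anghel and Stan \cite{AAS} show that the lattice determines neither the generic splitting type of a complex line arrangement nor the exponents of a nearly free one. Tsujie \cite{T} disproves the Terao conjecture itself over $\mathbb{F}_{121}$.

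The following definition says that two arrangements have the same lattice and the same Ziegler restriction, in a compatible way. Its name is borrowed from rigidity theory, see \cite{W}.

\begin{definition}
\label{def:redrawing}
Let $\A=\{H,H_1,\dots,H_n\}$ and $\B=\{H,K_1,\dots,K_n\}$ be arrangements in $V$. We call $\B$ a {\it parallel redrawing of $\A$ along $H$} if
\begin{enumerate}
\item $H\cap H_i=H\cap K_i$ for all $i$;
\item the bijection $H\mapsto H$, $H_i\mapsto K_i$ induces an isomorphism $L(\A)\cong L(\B)$.
\end{enumerate}
\end{definition}

Section \ref{sec:nfree} contains the proof of our main result.

\begin{theorem}
\label{thm:nfree}
Let $\A$ be a line arrangement over any field, and let $\B$ be a parallel redrawing of $\A$ along any $H\in\A$. If $\A$ is nearly free, then $\B$ is nearly free with the same exponents.
\end{theorem}

It is deduced from an inequality that holds for all line arrangements. Let $r(\A)$ be the least degree of a non-zero element of $D_H(\A)\cong D(\A)/S\theta_E$.

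\begin{theorem}
\label{thm:ineq}
Let $\A$ be a line arrangement over any field, and let $\B$ be a parallel redrawing of $\A$. For every integer $k\leq r(\A)$,
$$
2\bigl(k-r(\B)\bigr)\leq\chi_0(\A,k).
$$
\end{theorem}

For $k=r(\A)$ the right-hand side is the Bourbaki degree of \cite{JNS}. It equals $0$ for free arrangements and $1$ for nearly free ones, so the factor $2$ is exactly what Theorem \ref{thm:nfree} requires.

As applications, Corollary \ref{cor:splitting} bounds the variation of the generic splitting type, and Corollary \ref{cor:comb} proves the nearly free version of the Terao conjecture for a class of lattices with no restriction on size or exponents. We do not settle that conjecture for all lattices. Theorem \ref{thm:nfree} shows that, in a counterexample, some cross-ratio of intersection points must change on {\it every} line.

Section \ref{sec:POG} treats plus-one generation. In the plane Theorem \ref{thm:nfree} cannot be extended: by Example \ref{ex:sharp}, its analogue fails already for Bourbaki degree $2$. In higher dimensions, however, the same construction often controls the whole resolution. For $X\in L(\A)$ put $\A_X=\{K\in\A\mid X\subset K\}$.

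\begin{theorem}
\label{thm:higher}
Let $\ell\geq3$ and let $\B$ be a parallel redrawing of $\A$ along $H$. Suppose that
\begin{equation}
\label{eq:local}
\pd D(\A_X)\leq\codim X-3
\end{equation}
for every non-zero $X\in L(\A)$ with $X\subset H$ and $\codim X\geq3$. Then $\pd D(\A)=\pd D(\B)$. Unless this number takes its largest possible value $\ell-2$, the two modules have the same graded Betti numbers.
\end{theorem}

In particular, plus-one generation passes from $\A$ to $\B$ when $\A$ is locally free in codimension three along $H$ (Corollary \ref{cor:POG}). For free complex arrangements, Theorem \ref{thm:higher} recovers a consequence of the criteria of Yoshinaga \cite{Y1} and Abe--Yoshinaga \cite{AY}.

All three theorems rest on a single sheaf on $\PP^{\ell}$ that has the logarithmic sheaves of $\A$ and $\B$ as hyperplane sections. For Theorem \ref{thm:ineq} we apply to it the elementary modification of Langton \cite{L}, which is also Hartshorne's reduction step \cite[\S 9]{H}. The point is that this step can always be performed twice. For Theorem \ref{thm:higher} we use the lifting argument from the proof of Horrocks' criterion, see \cite{OSS}.

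\section{Preliminaries}
\label{sec:prelim}

Lattices and graded Betti numbers are unchanged by field extensions, so in the sheaf-theoretic arguments we take $\kk$ algebraically closed. We refer to \cite{OT} for arrangements and to \cite{OSS} for vector bundles. For a sheaf $\G$ on a projective space, write $H^i_*(\G)=\bigoplus_t H^i(\G(t))$.

\begin{definition}[\cite{A,DS}]
The arrangement $\A$ is {\it plus-one generated}, with exponents $(d_1,\dots,d_{\ell-1})$ and level $d$, if $D_H(\A)$ has a minimal free resolution
$$
0\to S(-d-1)\to S(-d)\oplus\bigoplus_{i=1}^{\ell-1}S(-d_i)\to D_H(\A)\to0.
$$
If $\ell=3$ and $d_1\leq d_2=d$, it is {\it nearly free} with exponents $(d_1,d_2)$.
\end{definition}

Let $\A=\{H,H_1,\dots,H_n\}$ and choose coordinates $x_1,\dots,x_{\ell-1},z$ with $\alpha_H=z$. Then
\begin{equation}
\label{eq:kernel}
D_H(\A)=\Ker\Bigl(\bigoplus_{s=1}^{\ell-1}S\partial_{x_s}\to\bigoplus_{i=1}^n S/(\alpha_{H_i})\Bigr),
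\qquad \theta\mapsto\bigl(\theta(\alpha_{H_i})\bigr)_i.
\end{equation}
This module is reflexive, so its projective dimension is at most $\ell-2$. Let $\cE_\A$ be its sheaf on $\PP^{\ell-1}$. If $\ell\geq3$, left exactness of $H^0_*$ gives $H^0_*(\cE_\A)=D_H(\A)$.

For the rest of this section $\ell=3$, and $\cE_\A$ is a vector bundle of rank two. The next facts are well known in characteristic zero. We give the arguments to make clear that they hold over any field.

\begin{lemma}
\label{lem:chern}
For every integer $k$ one has $c_1(\cE_\A(k))=2k-n$ and $c_2(\cE_\A(k))=\chi_0(\A,k)$.
\end{lemma}

\begin{proof}
From \eqref{eq:kernel} we obtain an exact sequence
$$
0\to\cE_\A\to\OO^2\to\bigoplus_i\OO_{H_i}\to\mathcal{T}\to0
$$
with $\mathcal{T}$ of finite length. Hence $c_1(\cE_\A)=-n$ and $c_2(\cE_\A)=\binom n2-\operatorname{length}\mathcal{T}$.

Let $p$ be a point lying on $m_p\geq2$ of the lines $H_i$. If $p\in H$, the image of $\OO^2$ at $p$ is the local ring of the union of these lines, so $\mathcal{T}_p$ has length $\binom{m_p}2$. If $p\notin H$, the kernel at $p$ comes from the derivation module of $m_p$ lines through the origin of $\kk^2$, which has exponents $(1,m_p-1)$. The cokernel then has dimension $\max(m_p-2-t,0)$ in degree $t\geq0$, and so has length $\binom{m_p-1}2$.

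Since $\sum_p\binom{m_p}2=\binom n2$, we get $c_2(\cE_\A)=\sum_{p\notin H}(m_p-1)=b_2^0(\A)$. Twisting gives the statement.
\end{proof}

Let $\G$ be a rank two bundle on $\PP^2$, and let $t$ be the least integer with $H^0(\G(t))\neq0$. A non-zero section of $\G(t)$ cannot vanish on a curve. Its zero scheme $Z$ is therefore finite, of length $c_2(\G(t))$, and there is an exact sequence
\begin{equation}
\label{eq:serre}
0\to\OO(-t)\to\G\to\I_Z\bigl(c_1(\G)+t\bigr)\to0.
\end{equation}

\begin{lemma}[compare \cite{D,JNS}]
\label{lem:bour}
Let $r=r(\A)$. Then $\A$ is nearly free if and only if $\chi_0(\A,r)=1$. In that case its exponents are $(r,n+1-r)$.
\end{lemma}

\begin{proof}
Suppose $\chi_0(\A,r)=1$. In \eqref{eq:serre} for $\cE_\A$, the scheme $Z$ is a point, and taking $H^0_*$ gives
$$
0\to S(-r)\to D_H(\A)\to I_Z(r-n)\to0.
$$
So $D_H(\A)$ has generators of degrees $r,n+1-r,n+1-r$ and one relation, of degree $n+2-r$. By the definition of $r$ we have $r\leq n+1-r$, so this resolution is minimal.

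Conversely, let $\A$ be nearly free with exponents $(a,b)$. Then $r=a$, and the Chern polynomial of $\cE_\A(a)$ is $(1+(a-b)h)^2/(1+(a-b-1)h)$. The coefficient of $h^2$ is $1$.
\end{proof}

\begin{lemma}
\label{lem:c2}
Let $\G$ be a rank two bundle on $\PP^2$.
\begin{enumerate}
\item If $c_1(\G)\geq0$ and $H^0(\G)=0$, then $c_2(\G)\geq2$.
\item If $H^0(\G(-1))=0$, then $c_2(\G)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=c_1(\G)$. In (1), Serre duality gives $H^2(\G)^*=H^0(\G(-c-3))=0$. Hence
$$
0\geq\chi(\G)=2+\tfrac12c(c+3)-c_2(\G).
$$

For (2), let $u=\max(0,-c)$. For $0\leq t\leq u$ we have
$$
c_2(\G(t))=c_2(\G)+t(t+c)\leq c_2(\G).
$$
If $H^0(\G(u))=0$, apply (1) to $\G(u)$, whose first Chern class is $|c|$. Otherwise the least $t$ with $H^0(\G(t))\neq0$ lies in $[0,u]$, and $c_2(\G(t))\geq0$ because it is a length.
\end{proof}

Finally, let $l\subset\PP^2$ be a line and $\G\to\OO_l(e)$ a surjection. Its kernel $\G'$ is again a rank two bundle. Its Chern polynomial is that of $\G$ multiplied by $(1+(e-1)h)/(1+eh)$, so
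\begin{equation}
\label{eq:elm}
c_1(\G')=c_1(\G)-1,\qquad c_2(\G')=c_2(\G)-\bigl(c_1(\G)-e\bigr).
\end{equation}

\section{Nearly free line arrangements and parallel redrawings}
\label{sec:nfree}

We begin with a construction that is valid for every $\ell\geq2$. Let $\B$ be a parallel redrawing of $\A$ along $H=\{z=0\}$, and write $x=(x_1,\dots,x_{\ell-1})$. By Definition \ref{def:redrawing}(1), the equations can be scaled so that
$$
H_i=\{\lambda_i(x)+a_iz=0\},\qquad K_i=\{\lambda_i(x)+b_iz=0\},
$$
with the same non-zero linear forms $\lambda_i$. In $R=\kk[x,z,w]$ put
$$
\Lambda_i=\lambda_i(x)+a_iz+b_iw.
$$
For $I\subset\{1,\dots,n\}$ define
$$
M_I=\Bigl\{\theta\in\bigoplus_{s=1}^{\ell-1}R\partial_{x_s}\Bigm|\theta(\Lambda_i)\in R\Lambda_i\text{ for all }i\in I\Bigr\},
$$
and $\A_I=\{H\}\cup\{H_i\mid i\in I\}$. Let $M=M_{\{1,\dots,n\}}$, and let $\F$ be its sheaf on $\PP^\ell$. It is torsion-free of rank $\ell-1$.

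Setting $w=0$ gives maps $M_I/wM_I\to D_H(\A_I)$. Setting $z=0$, and then renaming $w$ as $z$, gives the corresponding maps for $\B$. On the hyperplanes $\Pi_\A=\{w=0\}$ and $\Pi_\B=\{z=0\}$ we obtain
\begin{equation}
\label{eq:restr}
\F|_{\Pi_\A}\to\cE_\A,\qquad \F|_{\Pi_\B}\to\cE_\B.
\end{equation}
For $p\in\PP^\ell$ let $I(p)=\{i\mid\Lambda_i(p)=0\}$. The conditions with $i\notin I(p)$ are vacuous near $p$. So at a point $p\in\Pi_\A$, the first map in \eqref{eq:restr} is the localization of $M_{I(p)}/wM_{I(p)}\to D_H(\A_{I(p)})$, and similarly for $\B$.

\begin{lemma}
\label{lem:basechange}
The maps \eqref{eq:restr} are isomorphisms away from $\Pi_\A\cap\Pi_\B$. If $\ell=3$ they are isomorphisms everywhere, and $\F$ is locally free along $\Pi_\A\cup\Pi_\B$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $p\in\Pi_\A$. Put $I=I(p)$.

If $p\notin\Pi_\B$, then $\bigcap_{i\in I}H_i\not\subset H$. By Definition \ref{def:redrawing}(2), also $\bigcap_{i\in I}K_i\not\subset H$. Hence there is $u\in\kk^{\ell-1}$ with $\lambda_i(u)+b_i=0$ for all $i\in I$. The change of coordinates $x'=x-uw$ preserves each $\partial_{x_s}$ and is the identity on $\Pi_\A$. In the new coordinates $\Lambda_i=\lambda_i(x')+a_iz$ for $i\in I$. Therefore $M_I=D_H(\A_I)\otimes_\kk\kk[w]$, which proves the first claim.

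Now let $\ell=3$ and $p\in\Pi_\A\cap\Pi_\B$. The binary forms $\lambda_i$, $i\in I$, vanish at $p$, so we may assume that they are all multiples of $x_1$. Then $M_I$ has the basis
$$
\Bigl(\prod_{i\in I}\Lambda_i\Bigr)\partial_{x_1},\quad\partial_{x_2},
$$
and this reduces modulo $w$ to a basis of $D_H(\A_I)$.

Finally, for $\ell=3$ the sheaf $\cE_\A$ is a bundle. So the rank two sheaf $\F$ has two-dimensional fibres along $\Pi_\A$, and is locally free there.
\end{proof}

The next statement compares two plane sections of such a sheaf.

\begin{prop}
\label{prop:twosteps}
Let $\G$ be a torsion-free coherent sheaf of rank two on $\PP^3$, locally free along two planes $\Pi$ and $\Pi'$. Suppose that
$$
H^0(\G|_\Pi(-1))=0\quad\text{and}\quad H^0(\G|_{\Pi'}(-j))\neq0
$$
for some $j\geq1$. Then $c_2(\G|_\Pi)\geq2j$.
\end{prop}

\begin{proof}
The locus where $\G$ is not locally free is closed and misses a plane, so it is finite. The planes avoiding it form an irreducible variety, over which the restrictions of $\G$ form a flat family of bundles. These bundles have the same Chern classes $c_1,c_2$. By semicontinuity,
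\begin{equation}
\label{eq:general}
H^0(\G|_P(-1))=0\quad\text{for a general plane }P.
\end{equation}

We may take $j$ as large as possible. Put $e=c_1-j$. Then \eqref{eq:serre} gives
$$
0\to\OO_{\Pi'}(j)\to\G|_{\Pi'}\to\Q\to0,
$$
where $\Q=\I_Z(e)\subset\OO_{\Pi'}(e)$ and $Z\subset\Pi'$ is finite.

{\it First modification.} Let $\G'=\Ker(\G\to\Q)$. Multiplication by the equation of $\Pi'$ gives inclusions $\G'(-1)\subset\G(-1)\subset\G'$. The successive quotients are $\Q(-1)$ and $\OO_{\Pi'}(j)$. We thus have an exact sequence of sheaves on $\Pi'$,
$$
0\to\Q(-1)\to\G'|_{\Pi'}\to\OO_{\Pi'}(j)\to0.
$$

{\it Second modification.} Since $\Pi'$ is a projective plane,
$$
\operatorname{Ext}^1_{\Pi'}\bigl(\OO_{\Pi'}(j),\OO_{\Pi'}(e-1)\bigr)=H^1\bigl(\OO_{\Pi'}(e-1-j)\bigr)=0.
$$
Hence the inclusion $\Q(-1)\subset\OO_{\Pi'}(e-1)$ extends to a map $\G'|_{\Pi'}\to\OO_{\Pi'}(e-1)$. Its image $\Q'$ agrees with $\OO_{\Pi'}(e-1)$ outside $Z$. Let $\G''=\Ker(\G'\to\Q')$.

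Now take a general plane $P$, so that $P$ avoids $Z$, and let $l=P\cap\Pi'$. The equation of $P$ is a non-zero-divisor on $\Q$ and on $\Q'$. Restriction to $P$ therefore gives exact sequences
\begin{gather*}
0\to\G'|_P\to\G|_P\to\OO_l(e)\to0,\\
0\to\G''|_P\to\G'|_P\to\OO_l(e-1)\to0.
\end{gather*}
We have $c_1-e=(c_1-1)-(e-1)=j$. By \eqref{eq:elm}, each step lowers the second Chern class by $j$, so $c_2(\G''|_P)=c_2-2j$.

On the other hand $\G''|_P\subset\G|_P$, so \eqref{eq:general} gives $H^0(\G''|_P(-1))=0$. Lemma \ref{lem:c2}(2) now shows that $c_2-2j\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}}
As $k\leq r(\A)$, we have $H^0(\cE_\A(k-1))=0$. Thus $\chi_0(\A,k)\geq0$ by Lemmas \ref{lem:chern} and \ref{lem:c2}(2). This settles the case $k\leq r(\B)$.

Otherwise put $j=k-r(\B)\geq1$. By Lemma \ref{lem:basechange}, Proposition \ref{prop:twosteps} applies to $\G=\F(k)$, with $\Pi=\Pi_\A$ and $\Pi'=\Pi_\B$. It gives $2j\leq c_2(\cE_\A(k))=\chi_0(\A,k)$.
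\qed

\subsection{Proof of Theorem \ref{thm:nfree}}
Write $r=r(\A)$ and $r'=r(\B)$, and let $\chi_0$ be the common reduced characteristic polynomial. By Lemma \ref{lem:bour}, $\chi_0(r)=1$, and it suffices to prove that $r'=r$. Theorem \ref{thm:ineq} gives $2(r-r')\leq1$, so $r'\geq r$.

Let $u=\max(r,n-r)$. Since $\chi_0(t)=\chi_0(n-t)$, the bundle $\cE_\B(u)$ has $c_1=2u-n\geq0$ and $c_2=1$. By Lemma \ref{lem:c2}(1) it has a non-zero section, so $r\leq r'\leq u$. The convexity of $\chi_0$ then yields $\chi_0(r')\leq1$.

Apply Theorem \ref{thm:ineq} again, with $\A$ and $\B$ exchanged and $k=r'$. We get $2(r'-r)\leq\chi_0(r')\leq1$, whence $r'=r$.
\qed

\medskip

For a complex line arrangement, the generic splitting type is $(\kappa,n-\kappa)$, where $\kappa(\A)=\min(r(\A),\lfloor n/2\rfloor)$ by \cite[Proposition 3.2]{AD}. The freeness defect is $\nu(\A)=\chi_0(\A,\kappa(\A))$, see \cite[\S1]{AAS}. These invariants are not combinatorial, but one Ziegler restriction limits how much they can change.

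\begin{corollary}
\label{cor:splitting}
If $\B$ is a parallel redrawing of a complex line arrangement $\A$, then
$$
2\,|\kappa(\A)-\kappa(\B)|\leq\min\bigl(\nu(\A),\nu(\B)\bigr).
$$
\end{corollary}

\begin{proof}
Both defects are non-negative by Lemma \ref{lem:c2}(2), so we may assume that $\kappa(\B)<\kappa(\A)$. Then $\kappa(\B)=r(\B)$. Moreover $\nu(\A)<\nu(\B)$, because $\chi_0$ is decreasing for $t\leq n/2$. Take $k=\kappa(\A)$ in Theorem \ref{thm:ineq}.
\end{proof}

Theorem \ref{thm:nfree} becomes a purely combinatorial statement when the lattice fixes the points of one line. Call $H\in\A$ {\it constructible} if $|\A^H|\leq3$, or if there are distinct lines $L_1,\dots,L_s\in\A$ such that:
\begin{enumerate}
\item no three of $L_1,\dots,L_4$ are concurrent;
\item each $L_i$ with $i\geq5$ contains two intersection points of $\{L_1,\dots,L_{i-1}\}$;
\item $H$ is one of the $L_i$, and every point of $\A^H$ lies on some $L_i\neq H$.
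\end{enumerate}
These conditions depend only on $L(\A)$.

\begin{corollary}
\label{cor:comb}
Let $\A$ be a nearly free line arrangement over $\kk$ with a constructible line. Then every line arrangement over $\kk$ with the same lattice is nearly free, with the same exponents.
\end{corollary}

\begin{proof}
Let $\B$ have the same lattice. By Theorem \ref{thm:nfree}, it is enough to move $\B$ to a parallel redrawing of $\A$ by a projective transformation. If $|\A^H|\leq3$, this is possible because $\mathrm{PGL}_2$ is triply transitive.

Otherwise, move the four lines of $\B$ corresponding to $L_1,\dots,L_4$ onto these lines. By (2) and induction, the line of $\B$ corresponding to $L_i$ is then $L_i$, for every $i$. By (3), corresponding lines of $\A$ and $\B$ meet $H$ in the same point.
\end{proof}

\begin{example}
Let $\Phi^+$ be the set of positive roots of type $B_2$ or $G_2$, that is,
$$
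\{x,\ y,\ x+y,\ 2x+y\}\quad\text{or}\quad\{x,\ y,\ x+y,\ 2x+y,\ 3x+y,\ 3x+2y\}.
$$
For each $\alpha\in\Phi^+$ choose any finite set $C_\alpha\subset\C$ containing $0$ and $1$. Let $\A$ consist of the line at infinity $H$ and the affine lines $\alpha=c$, for $c\in C_\alpha$.

The line $H$ is constructible. Start from $x=0,1$ and $y=0,1$, and add $H$. For each remaining root $\alpha$, in the order listed, add $\alpha=1$ and then its parallel through the origin. The lines $\alpha=1$ are fixed, in turn, by the pairs of points
\begin{gather*}
\{(1,0),(0,1)\},\quad\{(0,1),(1,-1)\},\\
\{(0,1),(1,-2)\},\quad\{(1,-1),(-1,2)\}.
\end{gather*}
So for all these arrangements near freeness, together with the exponents when it holds, depends only on the lattice.
\end{example}

\begin{remark}
Condition (1) of Definition \ref{def:redrawing} cannot be omitted from Theorem \ref{thm:nfree}. By \cite[Proposition 4.1]{AAS}, there are nearly free arrangements of twelve complex lines with the same lattice and with exponents $(6,6)$ and $(5,7)$.
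\end{remark}

\section{Plus-one generated arrangements and free resolutions}
\label{sec:POG}

We return to arbitrary dimension and keep the module $M$ and the sheaf $\F$ of Section \ref{sec:nfree}. Say that the pair $(\A,\B)$ {\it lifts} if both maps
$$
M/wM\to D_H(\A),\qquad M/zM\to D_H(\B)
$$
are bijective. The forms $w$ and $z$ are non-zero-divisors on $M$. So if the pair lifts, a minimal free resolution of $M$ reduces to minimal free resolutions of $D_H(\A)$ and of $D_H(\B)$, and their graded Betti numbers agree.

\begin{lemma}
\label{lem:lift}
Let $\ell\geq3$ and suppose that both maps \eqref{eq:restr} are isomorphisms. If one of $D(\A)$, $D(\B)$ has projective dimension at most $\ell-3$, then $(\A,\B)$ lifts.
\end{lemma}

\begin{proof}
Say $\pd D(\A)\leq\ell-3$. Then $D_H(\A)$ has depth at least $3$, so $H^1_*(\cE_\A)=0$. From
$$
0\to\F(-1)\xrightarrow{\ w\ }\F\to\cE_\A\to0
$$
we see that $H^1(\F(t-1))\to H^1(\F(t))$ is onto for all $t$.

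By construction, $\OO^{\ell-1}/\F$ embeds in $\bigoplus_i\OO_{\{\Lambda_i=0\}}$. It therefore has no sections in negative degrees, and $H^1(\F(t))=0$ for $t<0$. It follows that $H^1_*(\F)=0$.

As with \eqref{eq:kernel}, we have $H^0_*(\F)=M$. Applying $H^0_*$ to the displayed sequence, and to the analogous sequence for $z$ and $\cE_\B$, proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:higher}}
We prove two statements together, by induction on $\ell$. In both, $X$ ranges over the flats of $\A$ contained in $H$ and of codimension at least three.
\begin{enumerate}
\item[$(a_\ell)$] Let $\ell\geq3$. If \eqref{eq:local} holds for all $X\neq0$, then the maps \eqref{eq:restr} are isomorphisms.
\item[$(b_\ell)$] Let $\ell\geq2$. If \eqref{eq:local} holds for all $X$, including $X=0$ when it occurs, then $(\A,\B)$ lifts.
\end{enumerate}
Statement $(b_2)$ holds because $M$ is then generated by $(\prod_i\Lambda_i)\partial_{x_1}$.

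Assume $(b_{\ell-1})$. To prove $(a_\ell)$ it is enough, by Lemma \ref{lem:basechange}, to consider a point $p\in\Pi_\A\cap\Pi_\B$. Change the coordinates $x$ so that $x_{\ell-1}$ is the only non-zero coordinate of $p$, and put $I=I(p)$.

The forms $\lambda_i$, $i\in I$, do not involve $x_{\ell-1}$. So $\A_I$ and $\B_I$ are pulled back from arrangements $\A'$ and $\B'$ in dimension $\ell-1$, and $\B'$ is a parallel redrawing of $\A'$. If $M'$ is the module of this pair, then
$$
M_I=\bigl(M'\otimes_\kk\kk[x_{\ell-1}]\bigr)\oplus R\partial_{x_{\ell-1}},
$$
and $D_H(\A_I)$ and $D_H(\B_I)$ decompose in the same way.

The flats of $\A'$ correspond to the flats of $\A$ containing the line $p$, all of which are non-zero. This correspondence preserves codimensions and the projective dimensions in \eqref{eq:local}. Hence $(\A',\B')$ lifts, by $(b_{\ell-1})$, and the maps \eqref{eq:restr} are isomorphisms at $p$. This proves $(a_\ell)$.

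Under the hypothesis of $(b_\ell)$ we also have $\pd D(\A)\leq\ell-3$. Indeed, $\A$ is free if its rank is at most two, and otherwise we apply \eqref{eq:local} to the intersection of all its hyperplanes. So $(b_\ell)$ follows from $(a_\ell)$ and Lemma \ref{lem:lift}, completing the induction.

In the situation of the theorem, $(a_\ell)$ applies. If one of the two projective dimensions is less than $\ell-2$, the pair lifts by Lemma \ref{lem:lift}, and the graded Betti numbers agree. Otherwise both projective dimensions equal $\ell-2$.
\qed

\begin{corollary}
\label{cor:POG}
Let $\ell\geq4$ and let $\A$ be plus-one generated. Suppose that $\A_X$ is free for every flat $X\subset H$ of codimension three. Then every parallel redrawing of $\A$ along $H$ is plus-one generated, with the same exponents and level.

If in addition the matroid of $\A^H$ is binary, the same holds for every arrangement in $V$ with the lattice of $\A$.
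\end{corollary}

\begin{proof}
Localization does not increase projective dimension, so $\pd D(\A_X)\leq1$ for all $X$. This gives \eqref{eq:local} in codimension at least four, and in codimension three it is assumed. Since $\pd D(\A)=1<\ell-2$, Theorem \ref{thm:higher} proves the first claim.

A binary matroid has at most one representation over a given field, up to linear transformations and scaling of the vectors \cite{BL}. So, under the additional hypothesis, every arrangement in $V$ with the lattice of $\A$ is linearly equivalent to a parallel redrawing of $\A$ along $H$.
\end{proof}

The binary hypothesis holds for the cone over any finite set of hyperplanes $x_i-x_j=c$, with $H$ the hyperplane at infinity, because $\A^H$ is then graphic.

We end by showing that Theorem \ref{thm:nfree} does not extend to plus-one generated line arrangements. The numerical jump below is the one found by Dimca and Pokora \cite{DP} for nine lines. Here it occurs while one Ziegler restriction stays fixed. The computation is an additive version of \cite[Lemma 2.3]{AAS}.

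\begin{example}
\label{ex:sharp}
For $t\in\C\setminus\{0,1,-1,2,\frac12\}$, let $\A_t$ be the arrangement of eleven lines defined by $zfgh=0$, where
\begin{gather*}
f=x(x-z)(x-tz),\qquad g=y(y+z)(y+tz),\\
h=(x+y)(x+y+z)(x+y-tz)(x+y-(1-t)z).
\end{gather*}
The line $H=\{z=0\}$ carries three intersection points, which do not depend on $t$. Of the nine points $f=g=0$, six lie on $h=0$. The other three form the set
$$
W=\{(0:-t:1),\ (1:0:1),\ (t:-1:1)\}.
$$
These incidences are the same for all allowed $t$, so the $\A_t$ are parallel redrawings of one another along $H$. Their reduced characteristic polynomial is $\chi_0(s)=(s-5)^2+2$.

The elements of $D_H(\A_t)$ are the derivations $Af\partial_x+Bg\partial_y$ such that $Af+Bg=Ch$ for some $C\in S$. The ideal $(f,g)$ is the ideal of the nine points, so the polynomials $C$ that occur are exactly those in $I_W$. This gives an exact sequence
$$
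0\to S(-6)\to D_H(\A_t)\to I_W(-4)\to0,
$$
whose first term is generated by $fg(\partial_x-\partial_y)$.

The points of $W$ are collinear exactly when $t^2-t+1=0$. In that case $I_W$ is a complete intersection of a line and a cubic. So $D_H(\A_t)$ has generators of degrees $5,6,7$ and one relation, of degree $8$. Thus $\A_t$ is plus-one generated with exponents $(5,6)$ and level $7$, and its Bourbaki degree is $\chi_0(5)=2$.

For every other $t$, the ideal $I_W$ is generated by three conics. Then $r(\A_t)=6$ and $D_H(\A_t)$ has four independent elements of degree $6$, so $\A_t$ is not plus-one generated. Here $\chi_0(6)=3$, and the drop of $r$ from $6$ to $5$ is the largest that Theorem \ref{thm:ineq} allows.

Taking products with Boolean arrangements shows that the hypothesis in codimension three cannot be removed from Corollary \ref{cor:POG}.
\end{example}

\end{document}
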